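\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[mathscr]{eucal}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Grp}{\mathscr{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\taubar}{\underline{\tau}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\arcosh}{\operatorname{arcosh}}
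\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{Stacking Clifford tori in the $3$-sphere by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wiygul proved that, for integers $N\geq2$ and $k,\ell\geq1$ and all large $m$,
one can join $N$ copies of the Clifford torus by small catenoidal necks
to form a closed embedded minimal surface in the round $3$-sphere,
of genus $k\ell m^2(N-1)+1$ and with $D_{km}\times D_{\ell m}$ symmetry.
We give a short, self-contained proof of this theorem, including its weighted estimate.
We solve the matching conditions for the necks exactly and so obtain a single initial surface.
Green's formula and a discrete maximum principle show that its Jacobi operator
is invertible on symmetric functions, with a bound polynomial in $m$,
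and the contraction principle then applies.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{W} Wiygul constructed closed embedded minimal surfaces in the round sphere $\Sph^3$
made of any given number $N\geq2$ of nearly parallel copies of the Clifford torus $\T$,
consecutive copies being joined by catenoidal necks along a fine $km\times\ell m$ lattice.
These \emph{stackings} generalize the doublings of Kapouleas and Yang \cite{KY},
where $N=2$ and the lattice is square.
The case $N=2$ can also be deduced from the general doubling theorem
of Kapouleas and McGrath \cite{KM},
which develops the linearized doubling method of \cite{Kap}.
For $N\geq3$ we know of no proof besides the original one.

All these proofs share a plan.
The Jacobi operator of the initial surface has small eigenvalues,
so it is inverted only modulo a finite-dimensional space, the extended substitute kernel.
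To remove the resulting error one builds a family of initial surfaces,
estimates how the error varies with the parameters
(in \cite{KY} and \cite{W} by computing forces),
identifies the function spaces of the different surfaces,
and applies the Schauder fixed-point theorem to function and parameters together.
The Clifford torus doubling in $\Sph^4$ recently carried out by Caniato \cite{Can}
also follows this plan.

The purpose of this article is to prove Wiygul's theorem without any of those steps.
The waist radius $\tau$ of the necks is exponentially small in $m^2$,
whereas the small eigenvalues turn out to cost only a power of $m$.
We can therefore invert the Jacobi operator outright,
provided that the initial surface is accurate enough.

In outline the argument runs as follows.
For the $N$ sheets we take graphs of combinations of Green's functions
of the Jacobi operator of $\T$.
They match catenoids of waist radii $\tau_1,\dots,\tau_{N-1}$ precisely when
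\begin{equation}
\label{balance}
  \ln\tau_i+a=\frac b2\cdot\frac{\tau_{i-1}+\tau_{i+1}}{\tau_i}
  \qquad(1\leq i\leq N-1,\quad \tau_0=\tau_N=0),
\end{equation}
where $a$ and $b$ are two constants read off from the Green's function.
In the variables $\ln\tau_i$ the linearization of \eqref{balance}
is the identity plus a weighted graph Laplacian, so it obeys a maximum principle.
We use this fact twice.
First, it shows that \eqref{balance} has a unique solution.
The corresponding surface has mean curvature of order $\tau^2$
in a scaled norm, up to a power of $m$.
Second, it rules out approximate Jacobi fields.
Such a field dilates each neck at some rate,
and Green's formula shows that these rates determine the field on the sheets
and nearly solve the linearization of \eqref{balance}.
Hence the rates, and then the field, nearly vanish.
The quadratic terms of the equation have coefficients of order $\tau^{-1}$,
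so the contraction principle applies with a factor of almost $\tau$ to spare.

\begin{theorem}[Informal statement of the main theorem]
Fix integers $N\geq2$ and $k,\ell\geq1$.
For every large $m$ the sphere $\Sph^3$ contains a closed embedded minimal surface
of genus $k\ell m^2(N-1)+1$, invariant under a subgroup $D_{km}\times D_{\ell m}$ of $O(4)$,
which consists of $N$ graphs over $\T$ with $k\ell m^2$ nearly catenoidal necks
between each consecutive pair.
It is a normal graph over one of the initial surfaces of \cite{W}
and satisfies the estimate stated there.
\end{theorem}

The precise statement is Theorem \ref{mainthm}, which contains \cite[Theorem 6.50]{W}.
We use no result from \cite{W} or from any other gluing construction.
The tools are interior elliptic estimates and the Fredholm alternative \cite{GT},
the contraction principle, and Hadamard's global inverse function theorem \cite{Had}.

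\begin{remark}[Sources of the ideas]
The coordinates, symmetries, and arrangement of necks are those of \cite{KY} and \cite{W}.
Graphs of Green's functions were matched to catenoids by Butscher and Pacard \cite{BP}
and are the basis of linearized doubling \cite{Kap,KM},
which Shao and Zou \cite{SZ} have adapted to stackings of self-shrinkers.
That a nondegenerate balanced configuration of necks should yield a minimal surface
is a principle familiar from Traizet \cite{Tra};
Chu and Stern \cite{CS} derive a version for doublings from \cite{KM}.
Closest to our estimates is Kozyrev's construction \cite{Koz}
of free-boundary stackings outside a ball.
He solves a finite matching problem exactly, obtains an error of order $\tau^2$,
and tolerates powers of $\abs{\ln\tau}$,
but he inverts a projected operator and concludes with a Brouwer argument.
The sine profile of the limiting waist ratios is known \cite[Theorem B]{Pig}; see also \cite{CSW}.
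What we add is the treatment of \eqref{balance} by the maximum principle (Lemma \ref{radii})
and the direct passage from it to the invertibility of the Jacobi operator
(Proposition \ref{inverse}).
\end{remark}

\subsection*{Outline of the presentation}
Section \ref{sec:init} defines the initial surface,
and Section \ref{sec:bal} solves \eqref{balance}.
Section \ref{sec:geom} estimates the geometry of this surface,
and Section \ref{sec:lin} inverts its Jacobi operator.
Section \ref{sec:main} produces the minimal surface
and then expresses it in the terms of \cite{W}.

\section{Initial surfaces}
\label{sec:init}

\subsection*{Conventions}
We fix integers $N\geq2$ and $\ell\geq k\geq1$ and exponents $\alpha,\gamma\in(0,1)$.
(Exchanging the factors of $\C^2\supset\Sph^3$ exchanges $k$ and $\ell$.)
The letter $C$ denotes positive constants depending only on these data,
and $m$ is always large in terms of them. We write
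\[
  X\asymp Y\quad\text{if}\quad C^{-1}Y\leq X\leq CY,
  \qquad\qquad
  X\lesssim Y\quad\text{if}\quad X\leq m^CY.
\]
On a region with a given length scale $r$, the notation $f=O(w)$ includes derivatives:
it means that $r^q\abs{D^qf}\leq C_qw$ for every $q\geq0$, with $C_q$ independent of $m$.
We abbreviate $O(m^Cw)$ to $\Ot(w)$.
Necks are indexed by $1\leq i\leq N-1$ and sheets by $1\leq j\leq N$.
Any term or condition referring to a neck of index $0$ or $N$ is to be omitted.

\subsection*{Coordinates and symmetries}
Let $I:=(-\frac\pi4,\frac\pi4)$. The map
\[
  \R^2\times I\to\Sph^3,\qquad
  (x,y,z)\mapsto
  \left(e^{\ii\sqrt2x}\sin\left(z+\tfrac\pi4\right),\,
        e^{\ii\sqrt2y}\cos\left(z+\tfrac\pi4\right)\right)
\]
covers the complement of two great circles, takes $\{z=0\}$ onto $\T$,
and pulls the round metric back to
\begin{equation}
\label{metric}
  g=(1+\sin2z)\,dx^2+(1-\sin2z)\,dy^2+dz^2 .
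\end{equation}
The Jacobi operator of $\{z=0\}$ is $\Delta+4$, where $\Delta:=\partial_x^2+\partial_y^2$.

Let $\Grp\cong D_{km}\times D_{\ell m}$ be generated by
the rotations of the two factors of $\C^2$ through $\frac{2\pi}{km}$ and $\frac{2\pi}{\ell m}$
respectively and by complex conjugation in each factor.
Dividing by the rotations gives a $k\ell m^2$-fold covering of $(T\times I,g)$, where
\[
  T:=\R^2\Big/\left(\tfrac{\sqrt2\pi}{km}\Z\times\tfrac{\sqrt2\pi}{\ell m}\Z\right).
\]
We work in this quotient.
A set or function is \emph{symmetric} if it is invariant under
$x\mapsto-x$ and $y\mapsto-y$, that is, if its lift to $\Sph^3$ is $\Grp$-invariant.
Put
\[
  p_i:=(i-1)\left(\frac{\pi}{\sqrt2km},\frac{\pi}{\sqrt2\ell m}\right)\in T,
  \qquad R:=\frac1{10\ell m},
  \qquad M:=\frac{k\ell m^2}{4\pi},
\]
and let $r_i$ be the flat distance from $p_i$.
The $p_i$ alternate between two points,
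which are fixed by both reflections and are more than $4R$ apart.

\subsection*{Sheets joined by catenoids}
Fix a smooth $\psi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$;
for definiteness we take the cutoff called $\psi[2,1]$ in \cite{W}.
Suppose given waist radii $\tau_i>0$, heights $h_i$,
a gluing radius $\delta\in(\max_i\tau_i,R]$,
and symmetric functions $\varphi_j$ on $T$, smooth away from $p_{j-1}$ and $p_j$. Set
\begin{equation}
\label{stack}
  \kappa_i^\pm:=h_i\pm\tau_i\arcosh\frac{r_i}{\tau_i},
  \qquad
  f_j:=\varphi_j
   +\psi\left(\frac{r_{j-1}}\delta\right)(\kappa_{j-1}^+-\varphi_j)
   +\psi\left(\frac{r_j}\delta\right)(\kappa_j^--\varphi_j).
\end{equation}
The $j$th \emph{sheet} is the graph $z=f_j$ over
$\{r_{j-1}\geq\tau_{j-1},\ r_j\geq\tau_j\}\subset T$; we assume that $f_j$ takes values in $I$.
Near $p_i$ the sheets $i$ and $i+1$ are the two halves of one Euclidean catenoid.
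Joined along the waists, the sheets thus form a smooth, closed, symmetric immersed surface,
which we call the \emph{stack} with the given data. Its length scale is
\begin{equation}
\label{scale}
  r:=\min\{r_{j-1},r_j,2R\}\quad\text{on the $j$th sheet.}
\end{equation}

A stack is a connected sum of $N$ tori.
Its lift to $\Sph^3$ is connected, because the lift of each sheet is,
and has Euler characteristic $k\ell m^2(2-2N)$.
The lift therefore has genus $k\ell m^2(N-1)+1$.

\subsection*{The Green's function}
The nonzero eigenvalues of $-\Delta$ on $T$ are at least $2m^2>4$.
Hence there is a unique $G$ with $(\Delta+4)G=2\pi\delta_0$, and it is symmetric.
Since $T$ has area $2\pi^2/(k\ell m^2)$, the mean of $G$ is $M$.
Write $G_i:=G(\cdot-p_i)$.

\begin{lemma}[Expansion of the Green's function]
\label{green}
There are numbers $a=M+\ln m+O(1)$ and $b=M+O(1)$ such that, with length scale $r_i$,
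\begin{enumerate}[(i)]
\item $G_i=M+O(1)$ on $\{r_i\geq R\}$, and
\item $G_i=\ln2r_i+a+O\bigl(r_i^2(m^2+\abs{\ln r_i})\bigr)$ and
      $G_{i\pm1}=b+O(m^2r_i^2)$ on $\{0<r_i\leq2R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dilated torus $mT$ does not depend on $m$.
On it $\widehat G(X):=G(X/m)-M$ has mean zero and solves
$(\Delta+\mu)\widehat G=2\pi\delta_0-k\ell/\pi$, where $\mu:=4/m^2$.
Its Fourier coefficient at each frequency $\omega\neq0$ has modulus at most $C\abs\omega^{-2}$,
so $\widehat G$ is bounded in $L^2$ uniformly in $m$.
In the plane, $(\Delta+\mu)Y=2\pi\delta_0$ has a radial solution
\[
  Y=J_0\left(\sqrt\mu\abs X\right)\ln\abs X+\mu\abs X^2P\left(\mu\abs X^2\right)
\]
with $P$ a fixed entire function, namely a combination of the Bessel functions $J_0$ and $Y_0$.
Interior estimates bound every derivative of $\widehat G$ on $\{\abs X\geq mR\}$,
and of $\widehat G-Y$ on $\{\abs X\leq2mR\}$, uniformly in $m$.
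This gives (i).
By symmetry the gradient of $\widehat G-Y$ vanishes at $0$,
and that of $\widehat G$ vanishes at $mp_2$.
Taylor's theorem at these two points gives (ii), with $b:=G(p_2)$.
\end{proof}

\begin{definition}[The initial surface]
\label{initial}
With $a$ and $b$ as in Lemma \ref{green},
let $(\tau_i)$ be the positive solution of \eqref{balance} provided by Lemma \ref{radii} below,
and put $\tau:=\tau_1$.
The initial surface $\Sigma$ is the stack with these waist radii and with
\[
  h_i:=\frac b2(\tau_{i-1}-\tau_{i+1}),
  \qquad
  \varphi_j:=\tau_{j-1}G_{j-1}-\tau_jG_j,
  \qquad
  \delta:=\sqrt\tau .
\]
\end{definition}

\section{Balancing and matching}
\label{sec:bal}

\subsection*{Balancing}
We use Hadamard's theorem \cite{Had}:
a $C^1$ map $F:\R^d\to\R^d$ whose derivative is everywhere invertible,
with $\sup\norm{(DF)^{-1}}<\infty$, is a diffeomorphism onto $\R^d$.

\begin{lemma}[Determination of the waist radii]
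\label{radii}
For any $a\in\R$ and $b\geq1$ the system \eqref{balance} has exactly one positive solution.
It satisfies $\tau_i=\tau_{N-i}$ and, with constants depending only on $N$,
\begin{equation}
\label{radiiest}
  \ln\tau_i=b\cos\frac\pi N-a+O(1),
  \qquad
  \frac{\tau_i}{\tau_1}=\frac{\sin(i\pi/N)}{\sin(\pi/N)}+O(b^{-1}).
\end{equation}
Moreover, every $\beta\in\R^{N-1}$ satisfies
\begin{equation}
\label{nondeg}
  \max_i\abs{\beta_i}\leq
  C\max_i\abs{(1+a+\ln\tau_i)\beta_i-\frac b2(\beta_{i-1}+\beta_{i+1})}.
\end{equation}
\end{lemma}

\begin{proof}
In the variables $s_i=\ln\tau_i$ the system reads $F(s)=0$, where
\[
  F_i(s):=s_i+a-\frac b2\sum_{i'=i\pm1}e^{s_{i'}-s_i},
  \qquad\text{so that}\qquad
  (DF(s)\sigma)_i=\sigma_i+\frac b2\sum_{i'=i\pm1}e^{s_{i'}-s_i}(\sigma_i-\sigma_{i'}).
\]
At an index maximizing $\abs{\sigma_i}$,
no term of the last sum has sign opposite to that of $\sigma_i$. Hence
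\begin{equation}
\label{maxprinciple}
  \abs{DF(s)\sigma}_\infty\geq\abs\sigma_\infty\qquad\text{for all }s,\sigma\in\R^{N-1}.
\end{equation}
So $F$ is a diffeomorphism, and $F^{-1}$ is $1$-Lipschitz in the maximum norm.
This proves existence and uniqueness, and uniqueness gives $\tau_i=\tau_{N-i}$.

Let $s^0_i:=\ln\sin\frac{i\pi}N+b\cos\frac\pi N-a$. The identity
$\sin\frac{(i-1)\pi}N+\sin\frac{(i+1)\pi}N=2\cos\frac\pi N\sin\frac{i\pi}N$
shows that $F_i(s^0)=\ln\sin\frac{i\pi}N$.
The solution is therefore $s^0+O(1)$, which is the first estimate in \eqref{radiiest};
in particular $\tau_i\asymp\tau_1$.
Inserting this estimate in \eqref{balance} gives
$\tau_{i+1}=\left(2\cos\frac\pi N+O(b^{-1})\right)\tau_i-\tau_{i-1}$,
and the second estimate follows by induction on $i$.
Finally, take $\sigma_i=\beta_i/\tau_i$.
By \eqref{balance} the expression on the right of \eqref{nondeg} is $\tau_i(DF(s)\sigma)_i$,
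so \eqref{nondeg} follows from \eqref{maxprinciple}.
\end{proof}

For the radii of Definition \ref{initial} we conclude that
\begin{equation}
\label{small}
  \tau_i\asymp\tau\asymp m^{-1}e^{-M(1-\cos(\pi/N))},
  \qquad \abs{\ln\tau}\asymp m^2,
  \qquad m^C\tau^\epsilon\to0\ \text{ for any fixed }C,\epsilon>0.
\end{equation}
We use these facts from now on without comment.

\subsection*{Matching}
Put $c_j:=M(\tau_{j-1}-\tau_j)$ and $L_i:=\tau_i\ln(R/\tau_i)$, so that $L_i\asymp m^2\tau$.

\begin{lemma}[Matching of the sheets and catenoids]
\label{matching}
The data of $\Sigma$ satisfy the following.
\begin{enumerate}[(i)]
\item On $\{\sqrt\tau\leq r_i\leq2R\}$ both
      $\varphi_{i+1}-\kappa_i^+$ and $\varphi_i-\kappa_i^-$ are $O(\tau m^2r_i^2)$.
\item On $\{r\geq R\}$ we have $\varphi_j=c_j+O(\tau)$.
\item Both $c_{i+1}-h_i$ and $h_i-c_i$ equal $L_i+O(\tau)$.
\end{enumerate}
\end{lemma}

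\begin{proof}
On the annulus in (i) we have $\abs{\ln r_i}\leq Cm^2$.
Lemma \ref{green}(ii) and \eqref{balance} give, up to errors $O(\tau m^2r_i^2)$,
\[
  \varphi_{i+1}=\tau_i(\ln2r_i+a)-b\tau_{i+1}=h_i+\tau_i\ln\frac{2r_i}{\tau_i},
  \qquad
  \varphi_i=b\tau_{i-1}-\tau_i(\ln2r_i+a)=h_i-\tau_i\ln\frac{2r_i}{\tau_i}.
\]
Also $\tau_i\arcosh(r_i/\tau_i)=\tau_i\ln(2r_i/\tau_i)+O(\tau^3r_i^{-2})$,
and $\tau^3r_i^{-2}\leq\tau r_i^2$ there. This proves (i).
Item (ii) follows from Lemma \ref{green}(i),
and (iii) follows by comparing (i) and (ii) at $r_i=R$.
\end{proof}

\section{Estimates of the initial geometry}
\label{sec:geom}

\subsection*{Regions and norms}
The $i$th \emph{neck} $K_i\subset\Sigma$ is the part of sheets $i$ and $i+1$
where $r_i\leq\sqrt\tau$. We parametrize it by
\begin{equation}
\label{neck}
  (t,\theta)\mapsto\bigl(p_i+\tau_i\cosh t\,(\cos\theta,\sin\theta),\ h_i+\tau_it\bigr),
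  \qquad \abs t\leq\arcosh(\sqrt\tau/\tau_i)\leq Cm^2 .
\end{equation}
Here $r=\tau_i\cosh t$. In the Euclidean geometry of the coordinates,
$K_i$ has metric $r^2(dt^2+d\theta^2)$ and Jacobi operator
$r^{-2}(\partial_t^2+\partial_\theta^2+2\sech^2t)$.
On the sheets, \eqref{stack} and Lemma \ref{matching} give
\begin{equation}
\label{flat}
  f_j=\Ot(\tau)\quad\text{and}\quad Df_j=O(\tau/r)\qquad\text{on }\{r\geq\tau^{3/4}\}.
\end{equation}

To \emph{blow up} a stack at a point $p$ is to pass to the metric $g_p:=r(p)^{-2}g$
and to dilate the coordinates about $p$ by $1/r(p)$.
Let $B_p$ be the intrinsic $g_p$-ball of radius $\frac1{10}$ about $p$; on it $r\asymp r(p)$.
We define
\begin{equation}
\label{norms}
  \norm u_{q,\alpha}:=\sup_p\norm u_{C^{q,\alpha}(B_p,g_p)},
  \qquad
  \norm u_{q,\alpha,\gamma}:=\sup_p\,(mr(p))^{-\gamma}\norm u_{C^{q,\alpha}(B_p,g_p)}.
\end{equation}
The second norm is needed only for the comparison with \cite{W} at the end.

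By \eqref{neck} and \eqref{flat}, each blow-up of $\Sigma$ is, near $B_p$,
either a piece of a catenoid of waist radius at most $1$ at distance about $1$ from its axis,
or a graph with small derivatives of every order.
The blow-ups thus have \emph{uniformly bounded geometry}:
in the dilated coordinates the ambient metric, its inverse, the second fundamental form,
and all their derivatives are bounded independently of $p$ and $m$.

\begin{lemma}[Embeddedness]
\label{embedded}
Two points of $\Sigma$ at ambient distance $d\leq\tau/C$
are at intrinsic distance at most $Cd$.
\end{lemma}

\begin{proof}
Let $K_i^0$ be the part of $K_i$ where $\abs t\leq1$.
We claim that the $j$th sheet, less $K_{j-1}^0\cup K_j^0$, lies in the slab
$h_{j-1}+\tau_{j-1}<z<h_j-\tau_j$.
We apply Lemma \ref{matching}.
The height $c_j$ lies in this slab at distance at least $m^2\tau/C$ from its boundary,
and $f_j=c_j+O(\tau)$ where $r\geq R$.
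On $\{r_{j-1}\leq R\}$ the function $f_j$ equals $\kappa_{j-1}^+$,
exactly for $r\leq\sqrt\tau$ and up to $O(\tau)$ otherwise.
Moreover $\kappa_{j-1}^+$ increases with $r$,
exceeds $h_{j-1}+m^2\tau/C$ at $r=\sqrt\tau$, and equals $c_j+O(\tau)$ at $r=R$.
The same reasoning applies on $\{r_j\leq R\}$, and the claim follows.

Consequently the two points either lie in the same $K_i^0$,
or lie in the same sheet and outside the parts $\{\abs t<\frac12\}$ of the necks.
In the first case they lie on a dilate of a fixed compact embedded piece of catenoid.
In the second they lie on a graph of bounded slope over the complement in $T$
of one or two disjoint round discs. In both cases the two distances are comparable.
\end{proof}

\subsection*{The mean curvature}
Let $\nu$ be a unit normal of $\Sigma$ with respect to $g$,
and let $H:=-\dv_\Sigma\nu$ be the mean curvature.
Both reflections preserve $\nu$, so $H$ is symmetric.

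\begin{prop}[Estimate of the initial mean curvature]
\label{Hest}
$\norm{r^2H}_{0,\alpha}\lesssim\tau^2$.
\end{prop}

\begin{proof}
Let $\nn=(n_1,n_2,n_3)$ be the Euclidean unit normal on the side of $\nu$,
extended locally as the gradient of the signed Euclidean distance,
and let $H_E=-\tr D\nn$ be the Euclidean mean curvature.
By \eqref{neck} and \eqref{flat} we have on $\Sigma$
\begin{equation}
\label{sizes}
  z=\Ot(\tau),\qquad n_1,n_2=O(\tau/r),\qquad D\nn=O(\tau/r^2).
\end{equation}
The field $V(z,\nn):=g^{-1}\nn/\sqrt{\nn\cdot g^{-1}\nn}$ is a $g$-unit extension of $\nu$.
Since $\sqrt{\det g}=\cos2z$,
\[
  H=-\dv_gV=-\tr(\partial_{\nn}V\circ D\nn)-\partial_zV^3+2\tan(2z)\,V^3,
\]
where $\partial_z$ is taken at fixed $\nn$.
As $V(0,\nn)=\nn/\abs\nn$ and $\nn\cdot D\nn=0$,
the first term reduces to $H_E$ when $z$ is set to $0$.
For unit $\nn$ we have $V^3=n_3\bigl(1+(g^{11}-1)n_1^2+(g^{22}-1)n_2^2\bigr)^{-1/2}$.
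It follows that $H-H_E-4zn_3$ is a linear combination of
$z^2$, $n_1^2$, $n_2^2$, and the entries of $z\,D\nn$,
whose coefficients are fixed smooth functions of $(z,\nn)$. By \eqref{sizes},
\[
  H=H_E+4zn_3+\Ot(\tau^2/r^2).
\]

Where $r\leq\sqrt\tau$ we have $H_E=0$, $zn_3=\Ot(\tau)$, and $\tau\leq\tau^2/r^2$.
Where $r\geq\sqrt\tau$ we may suppose that $\nn$ points upward, and then \eqref{flat} gives
\[
  H_E+4zn_3=(\Delta+4)f_j+\Ot(\tau^3/r^4)=(\Delta+4)(f_j-\varphi_j)+\Ot(\tau^2/r^2).
\]
Here $f_j-\varphi_j$ vanishes for $r\geq2\sqrt\tau$ and is $\Ot(\tau^2)$
by Lemma \ref{matching}(i). Thus $H=\Ot(\tau^2/r^2)$ everywhere.
\end{proof}

\section{The linearized operator}
\label{sec:lin}

Let $\Lcal:=\Delta_\Sigma+\abs A^2+2$ be the Jacobi operator of $\Sigma$.
We regard a function on a sheet as a function on the underlying domain in $T$.

\begin{lemma}[The model operators]
\label{models}
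Every $u\in C^{2,\alpha}(\Sigma)$ satisfies
\begin{enumerate}[(i)]
\item $\abs{r^2\Lcal u-(\partial_t^2+\partial_\theta^2+2\sech^2t)u}
       \lesssim\tau^{1/2}\norm u_{2,\alpha}$ on each $K_i$, and
\item $r^2\abs{\Lcal u-(\Delta+4)u}\lesssim\tau^{1/4}\norm u_{2,\alpha}$
      on $\{r\geq\tau^{3/4}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blow-up at $p$ has Jacobi operator $r(p)^2\Lcal$.
The coefficients of a Jacobi operator are smooth functions of the $2$-jets
of the parametrization and of the ambient metric.
In case (i), since $\abs z\lesssim\tau$,
the $2$-jet of $g_p$ at $p$ is within $m^Cr(p)\leq m^C\tau^{1/2}$ of the Euclidean one.
In case (ii), by \eqref{flat}, the $2$-jet of the blown-up graph is within
$m^C\tau/r(p)\leq m^C\tau^{1/4}$ of that of the blown-up torus $\{z=0\}$.
\end{proof}

\begin{prop}[Invertibility of the Jacobi operator]
\label{inverse}
The operator $\Lcal$ maps the symmetric functions in $C^{2,\alpha}(\Sigma)$
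bijectively onto the symmetric functions in $C^{0,\alpha}(\Sigma)$, and for symmetric $u$
\begin{equation}
\label{apriori}
  \norm u_{2,\alpha}\lesssim\norm{r^2\Lcal u}_{0,\alpha}.
\end{equation}
\end{prop}

\begin{proof}
Since $\Lcal$ is elliptic and self-adjoint and commutes with the reflections,
bijectivity follows from \eqref{apriori} by the Fredholm alternative.
Given a symmetric $u$, put
\[
  \varepsilon:=\norm{r^2\Lcal u}_{0,\alpha}+\tau^{1/4}\norm u_{2,\alpha},
\]
and write $X\approx Y$ for the pointwise bound $\abs{X-Y}\lesssim\varepsilon$.
It suffices to prove $\norm u_{2,\alpha}\lesssim\varepsilon$, because $m^C\tau^{1/4}\to0$.

Let $v_j:=(-1)^ju$ on the $j$th sheet and $w_i:=(-1)^{i+1}u$ on $K_i$.
Thus $w_i=v_{i+1}$ for $t\geq0$ and $w_i=-v_i$ for $t\leq0$. By Lemma \ref{models},
\begin{equation}
\label{modeleqs}
  (\partial_t^2+\partial_\theta^2+2\sech^2t)w_i\approx0\ \text{ on }K_i,
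  \qquad
  r^2(\Delta+4)v_j\approx0\ \text{ on }\Omega_j:=\{r_{j-1},r_j\geq\tau^{3/4}\}.
\end{equation}
A bar will denote the average over $\theta$ on a neck.

\emph{Step 1: the averages on the necks.}
Averaging \eqref{modeleqs} gives $\bar w_i''+2\sech^2t\,\bar w_i\approx0$.
The homogeneous equation has the solutions $\tanh t$ and $t\tanh t-1$, with Wronskian $1$.
Put $\eta_i:=\bar w_i'(0)$ and $\beta_i:=-\bar w_i(0)$,
so that $\abs{\eta_i}+\abs{\beta_i}\leq C\norm u_{2,\alpha}$.
As $\abs t\leq Cm^2$, variation of parameters yields
\begin{equation}
\label{ode}
  \bar w_i\approx\eta_i\tanh t+\beta_i(t\tanh t-1),
\end{equation}
together with the same relation between the first derivatives.
For $r\geq\tau^{3/4}$ we have
$\abs{\tanh t}=1+O(\tau^{1/2})$ and $\abs t=\ln(2r/\tau_i)+O(\tau^{1/2})$.
So on $\{\tau^{3/4}\leq r_i\leq\tau^{1/2}\}$
\begin{equation}
\label{ends}
\begin{aligned}
  \bar v_{i+1}&\approx\eta_i+\beta_i\left(\ln\frac{2r}{\tau_i}-1\right),
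  &\qquad r\partial_r\bar v_{i+1}&\approx\beta_i,\\
  \bar v_i&\approx\eta_i-\beta_i\left(\ln\frac{2r}{\tau_i}-1\right),
  &\qquad r\partial_r\bar v_i&\approx-\beta_i.
\end{aligned}
\end{equation}

\emph{Step 2: Green's formula on the sheets.}
Let $p\in\Omega_j$ satisfy $r(p)\geq\tau^{1/2}$, and put $\Gamma:=G(\cdot-p)$. Then
\[
  2\pi v_j(p)=\int_{\Omega_j}\Gamma\,(\Delta+4)v_j
   +\int_{\partial\Omega_j}\left(\Gamma\,\partial_rv_j-v_j\,\partial_r\Gamma\right).
\]
By Lemma \ref{green} the mean of $\abs\Gamma$ over the disc of radius $\tau^{3/4}$ about $p$
is at most $Cm^2$, and $\abs\Gamma\leq Cm^2$ outside this disc.
Since $r\geq\tau^{3/4}$ on $\Omega_j$ and $\int_{\Omega_j}r^{-2}\leq Cm^2$,
we get $\int_{\Omega_j}\abs\Gamma r^{-2}\lesssim1$.
By \eqref{modeleqs} the first integral is therefore $\approx0$.

The boundary $\partial\Omega_j$ consists of the circles $\{r_i=\tau^{3/4}\}$ with $i\in\{j-1,j\}$.
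On the discs they bound $\abs{D\Gamma}\leq C\tau^{-1/2}$,
so on the circles $\abs{\Gamma-G_i(p)}+r\abs{\partial_r\Gamma}\leq C\tau^{1/4}$.
There also $\abs{v_j}+r\abs{\partial_rv_j}\leq C\norm u_{2,\alpha}$.
The integral over the circle about $p_i$ is thus $\approx2\pi G_i(p)\,r\partial_r\bar v_j$.
With \eqref{ends} and $\abs{G_i(p)}\lesssim1$ we conclude that
\begin{equation}
\label{sheets}
  v_j\approx\beta_{j-1}G_{j-1}-\beta_jG_j\qquad\text{where }r\geq\tau^{1/2}.
\end{equation}

\emph{Step 3: the linearized balancing conditions.}
We compute $\bar v_{i+1}-\bar v_i$ at $r_i=\tau^{1/2}$ in two ways,
from \eqref{sheets} and Lemma \ref{green}(ii) and from \eqref{ends}:
\[
  2\beta_i(\ln2r+a)-b(\beta_{i-1}+\beta_{i+1})
  \approx2\beta_i\left(\ln\frac{2r}{\tau_i}-1\right).
\]
That is, $(1+a+\ln\tau_i)\beta_i-\frac b2(\beta_{i-1}+\beta_{i+1})\approx0$.
By \eqref{nondeg} every $\beta_i\approx0$.
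Now \eqref{sheets} gives $u\approx0$ on $\{r\geq\tau^{1/2}\}$,
then \eqref{ends} gives $\eta_i\approx0$,
and then \eqref{ode} gives $\bar w_i\approx0$.

\emph{Step 4: the remaining modes on the necks.}
Let $w:=w_i-\bar w_i$ and $E(t):=\int_0^{2\pi}w^2\,d\theta$.
By symmetry $w$ is invariant under $\theta\mapsto\theta+\pi$, and it has mean zero,
so $\int w_\theta^2\,d\theta\geq4E$. Hence by \eqref{modeleqs}
\[
  \tfrac12E''\geq\int ww_{tt}\,d\theta
  \geq\int w_\theta^2\,d\theta-2E-m^C\varepsilon\sqrt E
  \geq2E-m^C\varepsilon\sqrt E .
\]
So $\sqrt E\lesssim\varepsilon$ at any interior maximum of $E$.
By Step 3 the same holds at both ends of the neck, and therefore it holds for all $t$.

Steps 3 and 4 show that $\norm u_{L^2(B_p,g_p)}\lesssim\varepsilon$ for every $p\in\Sigma$.
The interior Schauder estimates on the blow-ups now give
\[
  \norm u_{2,\alpha}\leq
  C\Bigl(\norm{r^2\Lcal u}_{0,\alpha}+\sup_p\norm u_{L^2(B_p,g_p)}\Bigr)
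  \lesssim\varepsilon .\qedhere
\]
\end{proof}

\section{The main theorem}
\label{sec:main}

\subsection*{The nonlinear problem}
The \emph{normal graph} of a function $u$ on $\Sigma$ is the surface parametrized by
$p\mapsto\exp_p(u(p)\nu(p))$, the exponential map being that of $g$.

\begin{prop}[Perturbation to minimality]
\label{exist}
There is exactly one symmetric $u$ with $\norm u_{2,\alpha}\leq\tau^{3/2}$
whose normal graph over $\Sigma$ is minimal.
It is smooth, it satisfies $\norm u_{2,\alpha}\lesssim\tau^2$, and its graph is embedded.
\end{prop}

\begin{proof}
Write the mean curvature of the graph as $\Hcal[u]=H+\Lcal u+\Qcal[u]$;
it is symmetric when $u$ is.
In the blow-up at $p$ the graphing function is $u/r(p)$ and the mean curvature is $r(p)\Hcal[u]$.
By bounded geometry, as long as the $2$-jet of $u/r(p)$ is small, the graph is immersed
and $r(p)\Hcal[u]$ is a smooth function of position and of this jet,
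with uniformly bounded derivatives.
Since $r\geq\tau/C$, Taylor's theorem gives
\[
  \norm{r^2(\Qcal[u]-\Qcal[v])}_{0,\alpha}
  \leq C\tau^{-1}\left(\norm u_{2,\alpha}+\norm v_{2,\alpha}\right)\norm{u-v}_{2,\alpha}
\]
for $u$ and $v$ in the ball $\mathcal B$ of symmetric functions
with $\norm{\cdot}_{2,\alpha}\leq\tau^{3/2}$.
By Propositions \ref{Hest} and \ref{inverse},
the map $\mathcal Ju:=-\Lcal^{-1}(H+\Qcal[u])$ satisfies on $\mathcal B$
\[
  \norm{\mathcal Ju}_{2,\alpha}\lesssim\tau^2,
  \qquad
  \norm{\mathcal Ju-\mathcal Jv}_{2,\alpha}\lesssim\tau^{1/2}\norm{u-v}_{2,\alpha}.
\]
For large $m$ it is thus a contraction of $\mathcal B$.
Its fixed point is the required $u$, which is smooth by elliptic regularity.

Suppose that $p,p'\in\Sigma$ have the same image in the graph.
Their ambient distance is then $\lesssim\tau^2$,
and by Lemma \ref{embedded} so is their intrinsic distance.
In the blow-up at $p$ they are therefore at distance $\lesssim\tau$.
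There the parametrization of the graph is $C^2$-close to the inclusion,
hence injective on a ball of fixed radius, and so $p=p'$.
\end{proof}

\subsection*{Comparison with Wiygul's initial surfaces}
The construction is complete. To recover the exact statement of \cite{W}
we recall its family of initial surfaces \cite[Sections 2 and 3]{W}, in our notation.
The reference radii $\taubar_i$ used there are positive numbers satisfying
\[
  2\pi(\taubar_{i+1}-2\taubar_i+\taubar_{i-1})
  +\frac{16\pi^2}{k\ell m^2}\,\taubar_i\ln\frac R{\taubar_i}=0 .
\]
This is \eqref{balance} with $(a,b)$ replaced by $(M-\ln R,M)$,
so Lemma \ref{radii} shows that they exist and are unique.
Given $\zeta,\xi\in\R^{N-1}$, put
\[
  \tau_1':=e^{\zeta_1}\taubar_1,
  \qquad
  \tau_i':=e^{\zeta_1+\zeta_i/(k\ell m^2)}\taubar_i\quad(i>1),
  \qquad
  L_i':=\tau_i'\ln(R/\tau_i').
\]
With $n:=\lfloor N/2\rfloor$, define $z_1^0,\dots,z_N^0$ by
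\begin{equation}
\label{heights}
  z_{i+1}^0-z_i^0=2L_i',\qquad z_{n+1}^0+z_{N-n}^0=0 .
\end{equation}
Let $z_j$ be $z_j^0$ plus the average of $\tau_i'\xi_i$
over the one or two necks $i\in\{j-1,j\}$.
Wiygul's initial surface is the lift of the stack $\Sigma[\zeta,\xi]$
with waist radii $\tau_i'$, heights $h_i':=z_i^0+L_i'+\tau_i'\xi_i$,
gluing radius $R$, and the constants $z_j$ in place of the $\varphi_j$.
His weighted norm is defined by the metric $\rho^2g$ and the weight $(m/\rho)^\gamma$,
where $\rho$ is a smooth function with $\rho\asymp1/r$ and $\rho=O(1/r)$.
It is therefore equivalent, uniformly in $m$, to the norm $\norm{\cdot}_{2,\alpha,\gamma}$
of \eqref{norms}.

\begin{lemma}[Choice of the parameters]
\label{params}
There are $\zeta,\xi\in[-C,C]^{N-1}$ for which $\tau_i'=\tau_i$ and $h_i'=h_i$ for all $i$.
The functions $f_j'$ defining the sheets of $\Sigma[\zeta,\xi]$
then agree with $f_j$ where $r\leq\sqrt\tau$, and $f_j-f_j'=O(\tau m^2r^2)$ everywhere.
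\end{lemma}

\begin{proof}
The pairs $(a,b)$ and $(M-\ln R,M)$ differ by $O(1)$, and $b\asymp M\asymp m^2$.
So \eqref{radiiest} gives $\ln(\tau_1/\taubar_1)=O(1)$ and
$\ln(\tau_i/\tau_1)-\ln(\taubar_i/\taubar_1)=O(m^{-2})$.
Thus $\tau_i'=\tau_i$ for a bounded $\zeta$, and then $L_i'=L_i$.

By Lemma \ref{matching}(iii) we have $c_{i+1}-c_i=2L_i+O(\tau)$,
and $c_{n+1}+c_{N-n}=0$ because $\tau_i=\tau_{N-i}$.
Comparison with \eqref{heights} gives $z_j^0=c_j+O(\tau)$.
Hence $h_i=z_i^0+L_i+O(\tau)$, so that $h_i'=h_i$ for a bounded $\xi$,
and then $z_j=c_j+O(\tau)$.

The two stacks are now built from the same catenoids.
On $\{r_i\leq R\}$ the sheets of $\Sigma[\zeta,\xi]$ are the graphs of $\kappa_i^\pm$,
and the last assertion follows from Lemma \ref{matching}(i).
Where $r\geq R$ we have $mr\asymp1$, and both $f_j$ and $f_j'$ are $c_j+O(\tau)$
by Lemma \ref{matching}(i) and (ii).
\end{proof}

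\subsection*{The main theorem}

\begin{theorem}[The main theorem]
\label{mainthm}
Fix $\alpha,\gamma\in(0,1)$ and integers $N\geq2$ and $\ell\geq k\geq1$.
There are $C,m_0>0$ such that for each $m>m_0$ the sphere $\Sph^3$ contains
a closed, embedded, $\Grp$-invariant minimal surface $S_m$ of genus $k\ell m^2(N-1)+1$
which is the lift of each of the following:
\begin{enumerate}[(i)]
\item the normal graph over $\Sigma$ of a smooth symmetric function $u$
      with $\norm u_{2,\alpha}\leq m^C\tau_1^2$;
\item the normal graph over $\Sigma[\zeta,\xi]$, for some $\zeta,\xi\in[-C,C]^{N-1}$,
      of a smooth symmetric function $u'$ with $\norm{u'}_{2,\alpha,\gamma}\leq C\tau_1$.
\end{enumerate}
Here $\tau_1$ is the first waist radius of both $\Sigma$ and $\Sigma[\zeta,\xi]$.
As $m\to\infty$ the surfaces $S_m$ converge as varifolds to $\T$ with multiplicity $N$.
\end{theorem}

\begin{proof}
Let $S_m$ be the lift of the graph found in Proposition \ref{exist}.
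It is embedded, minimal, and $\Grp$-invariant, it satisfies (i),
and its genus was computed in Section \ref{sec:init}.
The necks have total area $\lesssim\tau$,
and by \eqref{flat} and (i) the remainder consists of $N$ graphs
whose heights and slopes tend to $0$, over domains omitting area $\lesssim\tau$ from $\T$.
This gives the convergence.

For (ii), let $\Sigma':=\Sigma[\zeta,\xi]$ be as in Lemma \ref{params}, with unit normal $\nu'$.
By that lemma its blow-ups also have uniformly bounded geometry.
Parametrize the minimal surface by the map $\iota$ on $\Sigma'$
which first moves each sheet vertically onto the corresponding sheet of $\Sigma$
and then passes to the normal graph of $u$.
The first step is the identity on the necks.
By Lemma \ref{params} and (i), in the blow-up at $p\in\Sigma'$
the map $\iota$ differs from the inclusion by at most $C\omega(p)/r(p)$ in $C^{2,\alpha}$, where
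\[
  \omega:=\tau m^2r^2+m^C\tau^2,\qquad\text{so that}\qquad\omega/r\lesssim\tau .
\]
In each blow-up the normal exponential map of $\Sigma'$ is locally invertible
near the zero section, with uniform bounds on all derivatives.
We can therefore write, uniquely,
\[
  \iota(p)=\exp_{\Pi(p)}\bigl(v(p)\,\nu'(\Pi(p))\bigr)
\]
with $(\Pi(p),v(p))$ near $(p,0)$.
In the blow-up at $p$ both $\Pi-\mathrm{id}$ and $v/r(p)$
are at most $C\omega(p)/r(p)$ in $C^{2,\alpha}$.
Thus $\Pi$ is a local diffeomorphism of the closed connected surface $\Sigma'$
homotopic to the identity, and so a diffeomorphism.
The minimal surface is the normal graph of $u':=v\circ\Pi^{-1}$,
which is smooth and symmetric and satisfies
$\norm{u'}_{C^{2,\alpha}(B_p,g_p)}\leq C\omega(p)$.
Finally $\omega\leq C\tau(mr)^\gamma$,
because $\tau/C\leq r\leq1/m$ and $m^C\tau^{1-\gamma}\to0$.
\end{proof}

\begin{remark}[Vertical symmetry]
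For $k=\ell$ the introduction of \cite{W} observes that a symmetry exchanging the sides of $\T$
could be imposed, and leaves open whether it holds without being imposed.
For $S_m$ it does.
Since $\tau_i=\tau_{N-i}$, the isometry $(x,y,z)\mapsto((y,x)+p_{N-1},-z)$
takes the $j$th sheet of $\Sigma$ to the $(N+1-j)$th.
It preserves the norms and the class of symmetric functions,
so by the uniqueness in Proposition \ref{exist} it preserves the minimal surface.
We do not claim that every fixed point of the map used in \cite{W} yields $S_m$.
\end{remark}

\end{document}
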